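\documentclass[11pt]{article}

\usepackage{amsthm,amssymb,amsmath}
\usepackage[lined,ruled,linesnumbered]{algorithm2e}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\ssms}{\textnormal{\textsc{ssms}}}
\newcommand{\run}{\textnormal{\textsc{run}}}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}

\begin{document}
\title{Perfect Sampling in Infinite Spin Systems:\\ a Short Proof via Linear Recurrences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Anand and Jerrum proved that, under strong spatial mixing and subexponential growth, a recursive algorithm samples any finite window of an infinite Gibbs measure exactly, in expected linear time. We give a simpler proof, for the same algorithm and under slightly weaker hypotheses. When the algorithm is viewed as acting on lists of vertices, its recursion does not branch. Run-time and correctness then follow from one linear recurrence each.
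\end{abstract}

\section{Introduction}

A Gibbs measure on an infinite graph is specified by local rules, yet the law of even one spin may depend on the entire graph. It is therefore surprising that a finite set of spins can often be sampled, with no error at all, by a finite computation. The first results of this kind rested on Propp and Wilson's Coupling From The Past~\cite{PW}. Van den Berg and Steif~\cite{BS} treated the Ising model in this way, and Spinka~\cite{Spinka} treated a broad class of spatially mixing systems on~$\mathbb Z^d$. On finite graphs, Feng, Guo and Yin~\cite{FGY} obtained a linear-time perfect sampler from two assumptions, strong spatial mixing and subexponential growth.

Anand and Jerrum~\cite{AJ} showed that these two assumptions suffice on infinite graphs too, with expected run-time linear in the number of spins requested. Their algorithm usually settles the spin at a vertex at once. Occasionally it must first sample a sphere around the vertex, which it does by calling itself. The idea has been developed in several directions, including tail bounds on the run-time~\cite{FGWWY} and weak spatial mixing on~$\mathbb Z^2$~\cite{AJweak}. Very recently, Davies and Tan~\cite{DT} and Liu, Wang, Yin and Zhou~\cite{LWYZ} have dispensed with the growth condition, for particular families of models or under a lower bound on marginals. Their algorithms are considerably more elaborate.

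Our aim is to simplify the proof of the original result, which consists of a run-time bound~\cite[Theorem~5.1 and Corollary~5.2]{AJ} and a correctness theorem~\cite[Theorem~5.3]{AJ}. The closest earlier work, and the simplest proof known to us, is that of Anand and Jerrum themselves. For the run-time, they compare the tree of calls with a branching process. For correctness, the obstacle is that the recursion has no base case. They introduce a second algorithm, which consults an oracle for the true marginals at a prescribed depth, prove by induction that it is exact, couple it to the first algorithm, and let the depth grow. Huber's Fundamental Theorem of Perfect Simulation~\cite{Huber} is an earlier, abstract form of this oracle argument.

The proof here uses no oracle, second algorithm or branching process. It rests on one observation. Sampling a list of vertices, and then sampling a sphere conditional on the result, is the same computation as sampling one longer list. So a run on any list reduces to a \emph{single} run on another list. The new list is shorter on average, which bounds the run-time. The output probabilities obey a linear recurrence with non-negative coefficients, and the Gibbs probabilities obey it too, which gives correctness. The complete argument consists of Lemma~\ref{lem:zone} and Section~\ref{sec:detail}, and it quotes no earlier result. It also gives a little more: a factor~$q$ in the run-time condition drops to $q-1$, and correctness needs no mixing assumption, only termination on the input at hand.

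Several ingredients are borrowed. The algorithm is that of~\cite{AJ}, and Lemma~\ref{lem:zone} is their Lemma~4.2 with one term saved. The two inductions follow the textbook proof that hitting probabilities and mean hitting times are the minimal non-negative solutions of their equations~\cite[Section~1.3]{Norris}. The same principle underlies the least-fixed-point semantics of probabilistic programs~\cite{Kozen}. What we add is the passage to lists (Lemma~\ref{lem:peel}), which puts the algorithm into this linear form.

\section{Spin systems}

A spin system $\mathcal S=(G,q,b,A)$ consists of a graph $G=(V,E)$, a set of spins $[q]$ with $q\geq2$, a field $b:[q]\to\mathbb R_{\geq0}$ and a symmetric interaction $A:[q]^2\to\mathbb R_{\geq0}$. The graph is finite or countably infinite, and all its degrees are finite. A probability measure $\mu$ on $[q]^V$ is a \emph{Gibbs measure} if, for each finite $U\subseteq V$, the conditional law of the configuration $\eta$ on $U$, given its values outside $U$, is almost surely proportional to
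\begin{equation}\label{eq:spec}
  \prod_{u\in U}b(\eta_u)\prod_{\substack{\{u,w\}\in E\\ \{u,w\}\cap U\neq\emptyset}}A(\eta_u,\eta_w).
\end{equation}
We fix a Gibbs measure $\mu$ throughout. Its uniqueness is not assumed (see Section~\ref{sec:unique}).

A \emph{pinning} is an assignment $\sigma\in[q]^\Lambda$ of spins to a set $\Lambda\subseteq V$. We write $\mu(\sigma)$ for the probability that the configuration agrees with~$\sigma$, and call $\sigma$ \emph{feasible} when this is positive. In that case $\mu^\sigma$ is the conditional measure and $\mu^\sigma_v$ is its marginal at~$v$. The union of two pinnings with disjoint domains is written $\sigma\oplus\tau$, and $(v,i)$ is the pinning that gives spin $i$ to~$v$.

Outside $U$, the weight~\eqref{eq:spec} involves only the set $\partial U$ of vertices of $V\setminus U$ with a neighbour in~$U$. This gives the \emph{Gibbs property}: if $v\in U$, and a feasible $\sigma$ pins all of $\partial U$ and none of~$U$, then $\mu_v^\sigma$ is the marginal at $v$ computed from~\eqref{eq:spec} with the spins of $\sigma$ on~$\partial U$.

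\section{Sketch of the basic argument}

This section is informal, and the proofs do not depend on it. Suppose that we want the spins on a list of vertices $Kv$, that is, a list $K$ followed by one more vertex~$v$. The algorithm samples $K$ and then draws a uniform number $y$ for~$v$. For most values of $y$, this determines the spin at~$v$. For the remaining values, which form the `zone of indecision' of~\cite{AJ}, the algorithm goes on to sample a list $S$ of vertices surrounding $v$, and only then decides.

Seen from the vertex $v$, the second case launches $|S|$ recursive calls, each depending on the ones before. Seen from the start of the list, the algorithm has simply sampled $KS$. The task for $Kv$ has thus been exchanged for just one other task:
\[
  Kv\ \longrightarrow\ K\quad\text{(usually)},\qquad\qquad Kv\ \longrightarrow\ KS\quad\text{(rarely)}.
\]

\subsection{Example: the hardcore model}

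In the hardcore model with activity $\lambda$, each vertex is vacant or occupied. Given all the other spins, a vertex is occupied with probability $\theta=\lambda/(1+\lambda)$ if its neighbours are all vacant, and is vacant otherwise. So, for a configuration $x$ on~$K$,
\[
  \mu(x,\ v\text{ occupied})=\theta\cdot\mu(x,\ \text{all neighbours of $v$ vacant}).
\]
The sampler imitates this identity. With probability $1-\theta$ it samples $K$ and leaves $v$ vacant. With probability $\theta$ it samples $KS$, where $S$ lists the neighbours of $v$ outside~$K$, and it occupies $v$ if no neighbour is occupied. When degrees are at most $\Delta$, the list loses one vertex and gains at most $\theta\Delta$ on average. It therefore tends to shrink when $\lambda<1/(\Delta-1)$.

\section{Spin systems on infinite graphs: the hypotheses}

Let $d_G$ be graph distance, and write $S_\ell(v)=\{w:d_G(v,w)=\ell\}$. By a \emph{boundary condition} for a finite set $U$ we mean a pinning $\tau$ of $V\setminus U$ all of whose finite restrictions are feasible.\footnote{On a finite graph this just says that $\tau$ is feasible. On an infinite graph $\tau$ itself usually has probability zero, and this is how we read `feasible' in \cite[Definition~4.1]{AJ}.} For $v\in U$, the marginal $\mu_v^\tau$ is then defined by~\eqref{eq:spec}. There are only countably many finite pinnings, so almost every configuration has all its finite restrictions feasible. Hence every feasible pinning that avoids $U$ extends to a boundary condition for~$U$.

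\begin{dfn}\label{dfn:ssm}
The system has \emph{strong spatial mixing} with rate $f:\mathbb N\to\mathbb R_{\geq0}$ if
\[
  d_{\mathrm{TV}}\bigl(\mu_v^{\tau},\mu_v^{\tau'}\bigr)\leq f(\ell)
\]
whenever $U$ is finite, $v\in U$, and $\tau,\tau'$ are boundary conditions for $U$ whose nearest disagreement is at distance $\ell$ from~$v$.
\end{dfn}

Fix a radius $\ell\geq1$. For a feasible $\sigma\in[q]^\Lambda$, a vertex $v\notin\Lambda$ and a spin $i\in[q]$, put
\begin{equation}\label{eq:p}
  p_v^i(\sigma)=\min_\tau\mu_v^{\sigma\oplus\tau}(i),\qquad\qquad p_v^0(\sigma)=1-\sum_{i\in[q]}p_v^i(\sigma),
\end{equation}
where $\tau$ ranges over the pinnings of $S_\ell(v)\setminus\Lambda$ for which $\sigma\oplus\tau$ is feasible. The number $p^0_v(\sigma)$ will be the length of the zone of indecision. Let $\delta\in[0,1]$ be its supremum over all such $\sigma$ and~$v$. Spatial mixing is used only to bound~$\delta$.

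\begin{lem}\label{lem:zone}
Strong spatial mixing with rate $f$ implies $\delta\leq(q-1)f(\ell)$.
\end{lem}

\begin{proof}
Let $U=\{w\notin\Lambda:d_G(v,w)<\ell\}$, so that $\partial U\subseteq\Lambda\cup S_\ell(v)$. Given distinct $\tau,\tau'$ as in~\eqref{eq:p}, extend $\sigma\oplus\tau$ and $\sigma\oplus\tau'$ to boundary conditions for~$U$. By the Gibbs property, this leaves their marginals at $v$ unchanged. The nearest disagreement is at distance exactly $\ell$, so $\mu_v^{\sigma\oplus\tau}(i)-\mu_v^{\sigma\oplus\tau'}(i)\leq f(\ell)$ for every~$i$. Now choose $\tau$ to attain the minimum in~\eqref{eq:p} for the spin~$q$. Then
\[
  p_v^0(\sigma)=\sum_{i=1}^{q-1}\bigl(\mu_v^{\sigma\oplus\tau}(i)-p_v^i(\sigma)\bigr)\leq(q-1)f(\ell).\qedhere
\]
\end{proof}

The second hypothesis limits the size of spheres.

\begin{dfn}
The graph $G$ has \emph{subexponential growth} if, for each $c>1$, we have $\sup_v|S_\ell(v)|\leq c^\ell$ for all sufficiently large~$\ell$.
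\end{dfn}

\section{The proof in detail}\label{sec:detail}

A \emph{list} is a finite sequence of distinct unpinned vertices, and juxtaposition denotes concatenation. Algorithm~\ref{alg:ssms} is the sampler of~\cite{AJ}. The only change is one of presentation: we give a name, \run, to the loop that samples a list one vertex at a time. The same loop is used to sample a window.

\begin{algorithm}[ht]
\DontPrintSemicolon
\caption{$\ssms(\sigma,v)$}\label{alg:ssms}
\KwIn{A feasible pinning $\sigma\in[q]^\Lambda$ and a vertex $v\notin\Lambda$.}
\KwOut{A spin for $v$.}
Cut $[0,1)$, from left to right, into intervals $I_1,\dots,I_q,I_0$ with $|I_i|=p_v^i(\sigma)$\;
Draw a fresh uniform $y\in[0,1)$\;
\lIf{$y\in I_i$ for some $i\in[q]$}{\Return $i$}
Let $S$ list $S_\ell(v)\setminus\Lambda$, in any order determined by $v$ and $\Lambda$\;
$\tau\leftarrow\run(\sigma,S)$\;
Cut $I_0$ into intervals $J_1,\dots,J_q$ with $|J_i|=\mu_v^{\sigma\oplus\tau}(i)-p_v^i(\sigma)$\;
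\Return the $i$ for which $y\in J_i$\;
\end{algorithm}

\begin{algorithm}[ht]
\DontPrintSemicolon
\caption{$\run(\sigma,L)$}\label{alg:run}
\KwIn{A feasible pinning $\sigma$ and a list $L=(w_1,\dots,w_m)$.}
\KwOut{A configuration on $L$.}
$x\leftarrow$ the empty pinning\;
\lFor{$j=1,\dots,m$}{$x\leftarrow x\oplus\bigl(w_j,\ssms(\sigma\oplus x,w_j)\bigr)$}
\Return $x$\;
\end{algorithm}

All intervals are half-open. By~\eqref{eq:p}, the lengths $|J_i|$ are non-negative and sum to $|I_0|$. A spin $i$ is returned only if $I_i$ or $J_i$ has positive length, and then $\sigma\oplus(v,i)$ is feasible. So every pinning met during an execution is feasible, and the algorithm is well defined.

For the rest of the section, fix a feasible $\sigma\in[q]^\Lambda$. Let $N_L\leq\infty$ be the number of calls to \ssms, at all levels, made by $\run(\sigma,L)$. The run halts exactly when $N_L<\infty$, and we then write $X_L$ for its output.

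\begin{lem}\label{lem:peel}
Let $Kv$ be a list, and let $S$ list $S_\ell(v)\setminus(\Lambda\cup K)$ in the order used by the algorithm. An execution of $\run(\sigma,KS)$ begins with an execution of $\run(\sigma,K)$. Together with an independent uniform $y\in[0,1)$, it determines an execution of $\run(\sigma,Kv)$, as follows. If $N_K=\infty$ then $N_{Kv}=\infty$. Otherwise let $x=X_K$, and take the intervals of $\ssms(\sigma\oplus x,v)$.
\begin{enumerate}
\item[(a)] If $y\in I_i$ with $i\in[q]$, then $N_{Kv}=N_K+1$ and $X_{Kv}=x\oplus(v,i)$.
\item[(b)] If $y\in I_0$, then $N_{Kv}=N_{KS}+1$. If this is finite and $X_{KS}=x\oplus\tau$, then $X_{Kv}=x\oplus(v,i)$, where $y\in J_i$ for the intervals computed from~$\tau$.
\end{enumerate}
\end{lem}

\begin{proof}
Having produced $x$ on $K$, the run on $Kv$ calls $\ssms(\sigma\oplus x,v)$. This call draws $y$ and, if $y\in I_0$, executes $\run(\sigma\oplus x,S)$. That is exactly what the run on $KS$ does after producing~$x$. No other call reads~$y$.
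\end{proof}

\subsection{Run-time}

As in~\cite{AJ}, we measure time by counting calls to \ssms, each of which is charged $O(1)$ for fixed~$\ell$.\footnote{The marginals in~\eqref{eq:p} are computed from~\eqref{eq:spec} within the ball of radius $\ell$ about~$v$. The convention presumes exact arithmetic and a test for feasibility. For the hardcore and Ising models, for example, that test is local.}

\begin{thm}\label{thm:time}
Suppose that $\mathcal S$ has strong spatial mixing with rate $f$, that $|S_\ell(v)|\leq g(\ell)$ for every $v\in V$, and that
\[
  (q-1)\,f(\ell)\,g(\ell)\leq\alpha<1.
\]
Then $\EE[N_L]\leq|L|/(1-\alpha)$ for every list $L$. In particular, $\ssms(\sigma,v)$ halts with probability~$1$, and the expected total number of calls is at most $1/(1-\alpha)$.
\end{thm}

\begin{proof}
Let $T_n(L)=\EE[\min(N_L,n)]$. We show by induction on $n$ that $T_n(L)\leq|L|/(1-\alpha)$ for all~$L$. This is clear if $n=0$ or $L$ is empty. In Lemma~\ref{lem:peel} we have $I_0\subseteq[1-\delta,1)$ and $N_K\leq N_{KS}$. So $N_{Kv}=N_K+1$ if $y<1-\delta$, and $N_{Kv}\leq N_{KS}+1$ otherwise. Since $y$ is independent of the run on $KS$, and $\delta|S|\leq\alpha$ by Lemma~\ref{lem:zone},
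\begin{align}
  T_{n+1}(Kv)&\leq1+(1-\delta)\,T_n(K)+\delta\,T_n(KS)\label{eq:time}\\
  &\leq1+\frac{|K|+\alpha}{1-\alpha}=\frac{|K|+1}{1-\alpha}.\notag
\end{align}
This completes the induction, and the theorem follows by monotone convergence.
\end{proof}

\begin{cor}\label{cor:linear}
Suppose that $G$ has subexponential growth, and that $\mathcal S$ has strong spatial mixing with rate $f(\ell)=Ce^{-a\ell}$, where $a>0$. Then there is a radius $\ell$, independent of $\sigma$ and $L$, for which $\EE[N_L]\leq2|L|$.
\end{cor}

\begin{proof}
For large $\ell$ we may take $g(\ell)=e^{a\ell/2}$ and $\alpha=\frac12$ in Theorem~\ref{thm:time}.
\end{proof}

\subsection{Correctness}

Whether or not it is sure to halt, the algorithm never produces an output too often. This requires neither spatial mixing nor a growth bound.

\begin{thm}\label{thm:correct}
For every list $L$ and every $x\in[q]^L$,
\[
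  \PP[N_L<\infty,\ X_L=x]\leq\mu^\sigma(x).
\]
If $\run(\sigma,L)$ halts with probability~$1$, then equality holds for every~$x$. In particular, if $\ssms(\sigma,v)$ halts with probability~$1$, then its output has law $\mu_v^\sigma$.
\end{thm}

\begin{proof}
Let $P_n(L,x)=\PP[N_L\leq n,\ X_L=x]$. We show by induction on $n$ that $P_n(L,x)\leq\mu^\sigma(x)$ for all $L$ and~$x$. For the empty list both sides are~$1$. For any other list, the left side vanishes if $n=0$ or $\sigma\oplus x$ is infeasible.

So consider a list $Kv$, a spin $i$, and $x\in[q]^K$ with $\sigma\oplus x$ feasible. Write $p=p_v^i(\sigma\oplus x)$, and let $\tau$ range over the configurations on $S$ for which $\sigma\oplus x\oplus\tau$ is feasible. The two cases of Lemma~\ref{lem:peel} give
\begin{align}
  P_{n+1}\bigl(Kv,x\oplus(v,i)\bigr)
  &=p\,P_n(K,x)+\sum_\tau\bigl(\mu_v^{\sigma\oplus x\oplus\tau}(i)-p\bigr)P_n(KS,x\oplus\tau)\label{eq:law}\\
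  &\leq p\,\mu^\sigma(x)+\sum_\tau\bigl(\mu_v^{\sigma\oplus x\oplus\tau}(i)-p\bigr)\mu^\sigma(x\oplus\tau)\notag\\
  &=\mu^\sigma\bigl(x\oplus(v,i)\bigr).\notag
\end{align}
The inequality is the induction hypothesis, the coefficients being non-negative. In the last step the terms in $p$ cancel, because $\sum_\tau\mu^\sigma(x\oplus\tau)=\mu^\sigma(x)$, and what remains is the law of total probability.

Letting $n\to\infty$ proves the first claim. If the run halts with probability~$1$, then both sides of that claim sum to $1$ over~$x$, so they are equal term by term.
\end{proof}

This completes the proof of the theorem of Anand and Jerrum. Under the hypotheses of Theorem~\ref{thm:time} or Corollary~\ref{cor:linear}, $\run(\sigma,L)$ returns an exact sample from the marginal of $\mu^\sigma$ on $L$, in expected time $O(|L|)$.

\section{Examples and consequences}

\subsection{The hardcore model}

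Let $G$ have maximum degree $\Delta\geq2$. Under any boundary condition, a vertex is occupied with probability between $0$ and $\lambda/(1+\lambda)$. At radius $\ell=1$ we may therefore take $f(1)=\lambda/(1+\lambda)$ and $g(1)=\Delta$. Theorem~\ref{thm:time} applies whenever $\lambda<1/(\Delta-1)$, and bounds the expected number of calls per vertex by
\[
  \frac{1+\lambda}{1-(\Delta-1)\lambda}.
\]
In~\cite{AJ} this bound comes from a separate calculation, the general theorem there reaching only $\lambda<1/(2\Delta-1)$. Replacing $q$ by $q-1$ closes that gap. The other applications in~\cite{AJ} carry over as they stand.

\subsection{Uniqueness of the Gibbs measure}\label{sec:unique}

Anand and Jerrum remark that their algorithm can be regarded as a proof of uniqueness. Here is one way to make this precise. Suppose that the hypotheses of Theorem~\ref{thm:time} hold for every Gibbs measure of~$\mathcal S$. This is so if the inequality in Definition~\ref{dfn:ssm} holds for all restrictions of configurations in which every factor $b$ and $A$ is positive. Given Gibbs measures $\mu'$ and $\mu''$, the mixtures $\frac23\mu'+\frac13\mu''$ and $\frac13\mu'+\frac23\mu''$ are Gibbs measures with the same feasible pinnings. By the Gibbs property, they define the same algorithm. By Theorems~\ref{thm:time} and~\ref{thm:correct}, they agree on every finite window. Hence $\mu'=\mu''$.

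\subsection{A sampler without recursion}

Lemma~\ref{lem:peel} also suggests a variant of the algorithm that consists of two plain loops. Let $\varepsilon<1$ satisfy $\delta\leq\varepsilon$ and $\varepsilon g(\ell)\leq\alpha<1$. Multiply each $p_v^i$, $i\in[q]$, by the factor $(1-\varepsilon)/(1-p_v^0)\leq1$, and define the intervals from these smaller numbers. The zone of indecision is now always $[1-\varepsilon,1)$, so the choice between cases (a) and~(b) can be made before any spin is known.
\begin{enumerate}
\item Start with the list $L$. While the list is non-empty, write it as $Kv$, draw a uniform $y$, and record $(v,y,S)$. Replace the list by $K$ if $y<1-\varepsilon$, and by $KS$ otherwise.
\item Start with the empty configuration, and undo the recorded steps from last to first. At each step we hold a configuration on $K$ or on $KS$. Give $v$ the spin $i$ for which $y\in I_i$ or $y\in J_i$, respectively, and discard any spins on~$S$.
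\end{enumerate}
Let $N_L$ now count the steps of the first loop. Conditioning on the first number drawn gives \eqref{eq:time} and~\eqref{eq:law}, with $\varepsilon$ in place of $\delta$ and with the reduced value of~$p$. The same two inductions then show that $\EE[N_L]\leq|L|/(1-\alpha)$ and that the output is exact.

A backward pass followed by a forward pass is a familiar design, used for instance by Ferrari, Fern\'andez and Garcia~\cite{FFG} and by Galves, L\"ocherbach and Orlandi~\cite{GLO}. The sampler of Anand and Jerrum takes this form as soon as its zone of indecision is given a fixed length.

\section{Future work}

The recurrence~\eqref{eq:law} is exact, whereas the proof of Theorem~\ref{thm:time} uses the largest zone of indecision and the largest sphere at every step. This leaves some questions.
\begin{itemize}
\item Vertices already on the list are not added again. Can a potential that rewards such overlaps, used in place of the length $|L|$, extend the range of the algorithm?
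\item The first loop above could remove any vertex of the current list. How much is gained by choosing it well?
\item Do the samplers of \cite{DT,LWYZ} admit a similar linear description?
\end{itemize}

\end{document}
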